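\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\en}{\mathsf e}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\fm}{\mathfrak m}
\newcommand{\xit}{\tilde\xi_d}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The critical nucleus of the Cahn-Hilliard energy]{Uniqueness of the critical nucleus and classification of low-energy critical points of the Cahn-Hilliard energy}
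\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Critical points of the Cahn-Hilliard energy on a large torus of dimension $d\ge2$ are studied for mean values close to $-1$. The critical nucleus is shown to be unique up to translation, exponentially close to a radial droplet, and of Morse index one, and every optimal transition path passes through it. This holds from the saddle-node bifurcation on, throughout the critical and off-critical regimes. In the critical regime, every nonconstant critical point with energy below that of a slab consists of equal round droplets, whose number obeys a sharp bound. In the parameter range of Gelantalis, Wagner, and Westdickenberg this leaves exactly three critical points up to translation. Optimal error estimates and uniqueness of the volume-constrained minimizers are also obtained. The main tools are quantitative moving planes, minimization on $L^2$ spheres, and an area bound for stationary interfaces in the torus.
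\end{abstract}
\maketitle

\section{Introduction}

We consider the Cahn-Hilliard energy
\[
E(u):=\int_{\T_L}\frac12|\nabla u|^2+G(u)\,dx,\qquad G(u):=\frac{(1-u^2)^2}{4},
\]
on the flat torus $\T_L=\R^d/L\mathbb Z^d$, $d\ge2$, restricted to
\[
X_\phi:=\Big\{u\in H^1\cap L^4(\T_L):\ L^{-d}\int_{\T_L}u\,dx=m\Big\},\qquad m:=-1+\phi .
\]
For small $\phi>0$ the uniform state $\bar u\equiv m$ is a local minimizer. In the picture of nucleation proposed by Cahn and Hilliard \cite{CH}, a mixture leaves this state by forming a round droplet of a definite size, the \emph{critical nucleus}, which then grows into a stable droplet. The nucleus should be the lowest saddle point between the two stable states, and its energy governs the nucleation rate at small noise.

Gelantalis, Wagner, and Westdickenberg \cite{GWW} constructed a droplet-shaped local minimizer and a saddle point at the expected energy level. Their mountain pass argument does not reveal the shape of the saddle point, and this question is still open in the recent work of Grafke, Scholtes, Wagner, and Westdickenberg \cite{GSWW}. We answer it, and we determine all critical points up to the energy at which interfaces that wrap around the torus appear. The main results are theorems \ref{t:nucleus} and \ref{t:class}. Theorems \ref{t:sharp} and \ref{t:volume} refine them.

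\subsection{The parameter regime}
Set
\[
\ell:=L^{d/(d+1)},\qquad \xi:=\phi\ell,\qquad \cE(u):=\phi^{d-1}\big(E(u)-E(\bar u)\big).
\]
For $\phi\ll1$, the regime $\xi\sim1$ is called critical and the regime $\xi\gg1$ off-critical. Let $c_0:=2\sqrt2/3$ and let $\sigma_d$ be the area of the unit sphere in $\R^d$. To leading order, a round droplet of volume $\phi^{-d}\nu$ has rescaled energy
\[
f_\xi(\nu):=c_0\sigma_d^{1/d}(d\nu)^{(d-1)/d}-4\nu+4\xi^{-(d+1)}\nu^2 .
\]
Define $\xi_d$ and $\xit$ by
\begin{equation}\label{xis}
\xi_d^{d+1}=\frac{c_0^d\sigma_d(d+1)^{d+1}}{4^dd},\qquad \xit^{\,d+1}=2\Big(1-\frac1d\Big)^d\xi_d^{d+1}.
\end{equation}
For $\xi>\xit$, the function $f_\xi$ has a nondegenerate local maximum $c_s$ at $\nu_s>0$ and a nondegenerate local minimum $c_m$ at $\nu_m>\nu_s$. The value $c_m$ changes sign at $\xi=\xi_d$.

The global minimizer of $E$ changes from uniform to droplet-shaped near $\xi_d$ \cite{BGLN,CCELM}, and the energy barrier was found to leading order in \cite{GW}. For $\xi\in(\xit,\xi_d]$, \cite[theorem 1.4]{GWW} gives a local minimizer with energy $c_m+O(\phi^{1/3})$ and volume $\nu_m+O(\phi^{1/6})$. Volume is measured there by
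\[
\nu(u):=\phi^d\int_{\T_L}\chi(u)\,dx,
\]
where $\chi:\R\to[0,1]$ is smooth, vanishes below $1-2\phi^{1/3}$, and equals one above $1-\phi^{1/3}$. For $\xi\in(\xit,\xi_d)$, \cite[proposition 1.8]{GWW} gives two possibly different saddle points, one of which has energy $c_s+O(\phi^{1/3})$.

\begin{notation}\label{n:drop}
In section \ref{S:branch} we construct, for large $R$, a radial function
\[
U_R(x)=-\tanh\big((|x|-R)/\sqrt2\big)+O(1/R)
\]
that equals a constant $a_R$ for $|x|\ge3R/2$. We call $u$ a \emph{$k$-droplet of radius $R$} if there are points $x_1,\dots,x_k\in\T_L$, at mutual distance at least $10R$, such that
\[
\Big\|u-a_R-\sum_{j=1}^k\big(U_R(\cdot-x_j)-a_R\big)\Big\|_{L^1\cap L^\infty(\T_L)}\le e^{-c_*R}.
\]
Here $c_*>0$ is a small constant that depends only on $d$.
\end{notation}

\subsection{First result: the critical nucleus}
Our reaction coordinate is
\[
D(u):=\int_{\T_L}(u-m)^2\,dx .
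\]
The first theorem holds for all small $\phi$, with no restriction on $\xi$.

\begin{theorem}\label{t:nucleus}
There are $\phi_0>0$ and $L_0$, depending only on $d$, such that the following holds for $L\ge L_0$. There are thresholds $\phi_c<\phi_*<\phi_0$ with
\begin{equation}\label{thresh}
\phi_c=\frac{\xit}{\ell}+\frac32\Big(\frac{d\,\xit}{d+1}\Big)^2\frac1{\ell^2}+O(\ell^{-3}),\qquad 0<\phi_*-\frac{\xi_d}{\ell}\lesssim\ell^{-2}.
\end{equation}
For $\phi\in[\phi_c,\phi_0]$, the energy has critical points $u_s,u_m\in X_\phi$ that are $1$-droplets of radii $R_s\le R_m$. They coincide if and only if $\phi=\phi_c$. For $\phi\in(\phi_c,\phi_0]$:
\begin{enumerate}
\item[(i)] In $X_\phi$, the Morse index of $u_s$ is one and that of $u_m$ is zero. In both cases the kernel of the Hessian is spanned by the $d$ translation modes.
\item[(ii)] We have $0<D(u_s)<D(u_m)$. Up to translation, $u_s$ is the only minimizer of $E$ on $\{D=D(u_s)\}$, and $u_m$ is the only minimizer on $\{D\ge D(u_s)\}$.
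\item[(iii)] The infimum of $\max_tE(\psi(t))$ over continuous paths $\psi$ in $X_\phi$ from $\bar u$ to $u_m$ is attained and equals $E(u_s)$. Every optimal path contains a translate of $u_s$.
\end{enumerate}
The global minimizers are exactly $\bar u$ if $0<\phi<\phi_*$, the translates of $u_m$ if $\phi_*<\phi\le\phi_0$, and both if $\phi=\phi_*$.
\end{theorem}

In particular, $\bar u$ is the only global minimizer at $\xi=\xi_d$, a case left undecided in \cite{BGLN,CCELM,GWW}.

\subsection{Second result: all critical points below the slab}
In the critical regime, $\bar u$, $u_s$, and $u_m$ have energy $O(\ell^{d-1})$. A slab bounded by two flat interfaces has the much larger energy $2c_0L^{d-1}$. The next theorem covers the whole range in between, with no assumption on symmetry, stability, or volume.

\begin{theorem}\label{t:class}
Fix $\bar\xi<\infty$ and $\delta\in(0,c_0)$. Let $L$ be large, depending on $d,\bar\xi,\delta$, and let $0<\xi\le\bar\xi$. Every nonconstant critical point $u\in X_\phi$ with
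\begin{equation}\label{below}
E(u)\le(2c_0-\delta)L^{d-1}
\end{equation}
is a $k$-droplet of radius comparable to $\ell$, where
\begin{equation}\label{kbound}
1\le k<(\xi/\xit)^{d+1}.
\end{equation}
If $k=1$, then $\phi\ge\phi_c$ and $u$ is a translate of $u_s$ or $u_m$.

In particular, if $\xi\le2^{1/(d+1)}\xit$, then up to translation the critical points that satisfy \eqref{below} are exactly
\[
\bar u\ \text{ for }\phi<\phi_c,\qquad \bar u,\ u_s=u_m\ \text{ for }\phi=\phi_c,\qquad \bar u,\ u_s,\ u_m\ \text{ for }\phi>\phi_c .
\]
\end{theorem}

Neither the constant $2c_0$ nor the bound \eqref{kbound} can be improved.

\begin{proposition}\label{p:opt}
Fix $\xi>0$ and let $L$ be large. For every integer $k$ satisfying \eqref{kbound}, there is a critical point in $X_\phi$ that is a $k$-droplet with energy $O(\ell^{d-1})$. There is also a nonconstant critical point that depends on only one coordinate and has energy $(2c_0+o(1))L^{d-1}$.
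\end{proposition}

\begin{remark}
By \eqref{xis}, $\xi_d\le2^{1/(d+1)}\xit$, with equality for $d=2$. So for every fixed $\xi\in(\xit,\xi_d]$ there are exactly three critical points below the slab, up to translation. Moreover, by theorem \ref{t:nucleus}(ii) and (iii), the barrier $\Delta E_1^{\phi,\xi}$ of \cite{GWW} equals $\cE(u_s)$. Comparing energies, we see that the local minimizer of \cite{GWW} is a translate of $u_m$ and that both of its saddle points are translates of $u_s$.
\end{remark}

\subsection{Refinements: optimal rates and volume-constrained minimizers}
For $j\in\{s,m\}$, let $\Psi_j$ equal $1$ on the centered ball of volume $\phi^{-d}\nu_j$ and $-1$ elsewhere. We center $u_j$ at the origin.

\begin{theorem}\label{t:sharp}
Let $\xi$ range over a compact subset of $(\xit,\infty)$ and let $j\in\{s,m\}$. As $\phi\to0$,
\begin{gather}
\cE(u_j)=c_j+\phi\,\xi^{d+1}\Big(1-\big(1-2\nu_j\xi^{-(d+1)}\big)^3\Big)+O(\phi^2),\label{expand}\\
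\nu(u_j)=\nu_j+O(\phi|\ln\phi|),\qquad \phi^d\|u_j-\Psi_j\|_{L^2(\T_L)}^2\sim\phi.\notag
\end{gather}
For $|t|\le1-\phi^{1/3}$, the set $\{u_j>t\}$ is strictly convex, and its boundary is $e^{-c/\phi}$-close in $C^2$ to a sphere. For $j=s$, the expansion \eqref{expand} holds uniformly on $[\xi_0,\infty)$ for every $\xi_0>\xit$.
\end{theorem}

For the minimizer, the bounds of \cite{GWW} are $\phi^{1/3}$ for the energy, $\phi^{1/6}$ for the volume, and $\phi^{\min\{1/6,1/(2d)\}}$ for the squared $L^2$ distance and the asymmetry. The rate $\phi$ for the energy and the squared $L^2$ distance was observed numerically in \cite{GSWW}. For $d=2$, $\xi=2.3$, $\phi=0.00625$, the first order term in \eqref{expand} for $u_m$ is $0.0755$, and the error reported there is $0.0753$.

It is also conjectured in \cite{GSWW} that minimizers subject to a constraint on $\nu(u)$ are unique and that the saddle point is one of them. We prove this under the natural normalization $|\chi^{(i)}|\le C_i\phi^{-i/3}$ of the cutoff.

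\begin{theorem}\label{t:volume}
Fix $\xi\in(\xit,\xi_d]$ and $0<\omega_1<\nu_s<\nu_m<\omega_2<\xi^{d+1}/2$. For small $\phi$ and every $\omega\in[\omega_1,\omega_2]$, the minimizer of $E$ on $\{u\in X_\phi:\nu(u)=\omega\}$ is unique up to translation. Suitably centered, these minimizers form a smooth curve that passes through $u_s$ and $u_m$.
\end{theorem}

\subsection{Further related work}
The critical scaling was identified by Biskup, Chayes, and Koteck\'y \cite{BCK}. Steiner symmetry of the volume-constrained minimizers is proved in \cite{GWW,GWW20}. Solutions with a spherical interface were constructed by Wei and Winter \cite{WW}. Closest to our section \ref{S:branch} is the work of Ren and Wei \cite{RW}. In planar domains and in the same scaling, they construct a small and a large droplet above a critical mass, as well as solutions with several droplets. What is new here is that there are no other critical points below the slab and that the small droplet is the mountain pass. On $\R^d$, uniqueness results for large droplets are due to Lewin and Rota Nodari \cite{LR} and to Maggi and Restrepo \cite{MR}. They rest on exact radial symmetry, which the torus does not allow.

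Several of our tools adapt known ideas. Lemma \ref{l:basic} follows Modica \cite{Mo1,Mo2}, with Ilmanen's change of variables \cite{Il}. Lemma \ref{l:planes} is a quantitative form of the theorem of Gidas, Ni, and Nirenberg \cite{GNN}, in the spirit of \cite{Ro,CCPP}. Lemma \ref{l:area} concerns generalized varifolds as in \cite{AS}. Its proof uses a Harnack inequality of Li-Yau type \cite{LY}, which is a Gaussian form of moving-center monotonicity; see \cite{Zh}.

\subsection{Scope and organization}
We treat only the quartic potential, whose algebraic form is used in lemma \ref{l:basic} and proposition \ref{p:valley}. We do not determine the positions of the droplets when $k\ge2$.

Section \ref{S:prelim} collects estimates for arbitrary solutions. Section \ref{S:branch} constructs the branch of droplets and proves theorem \ref{t:sharp}. In section \ref{S:rigid} we show that isolated pieces of interface are droplets. The point is that the Harnack inequality loses a factor $e^{C\rho}$ across a cluster of size $\rho$, while the rest of the torus exerts an influence of size only $e^{-cK\rho}$, with $K$ as large as we like. Sections \ref{S:nucleus}, \ref{S:class}, and \ref{S:volume} prove theorems \ref{t:nucleus}, \ref{t:class}, and \ref{t:volume}, respectively.

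\section{Notation and basic estimates}\label{S:prelim}

\begin{notation}
Positive constants $c,C$ may change from line to line and depend only on $d$, unless stated otherwise. We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ if also $B\lesssim A$. The norm of $L^p(\T_L)$ is $\|\cdot\|_p$, and $B_r(x)$ is the open ball. When we argue along sequences, we pass to subsequences freely and drop the index.
\end{notation}

Critical points of $E$ in $X_\phi$ are weak solutions of
\begin{equation}\label{EL}
-\Delta u+G'(u)=\mu
\end{equation}
for some constant $\mu$. Testing with truncations shows that they are bounded, and hence smooth. Throughout, $|\mu|$ is small. Then $G'-\mu$ has three zeros $a_-<a_0<a_+$, which sum to zero and satisfy
\begin{equation}\label{roots}
a_\pm=\pm1+\tfrac12\mu\mp\tfrac38\mu^2+O(\mu^3),\qquad a_0=-\mu+O(\mu^3).
\end{equation}
By the maximum principle, a nonconstant solution satisfies $a_-<u<a_+$, and $u\ge a_0$ at every local maximum. We define the interface by
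\[
\Gamma:=\{|u|\le\theta\},\qquad\theta:=9/10 .
\]
Since $G''(u)\ge1$ for $|u|\ge\theta$, comparison and interior estimates give
\begin{equation}\label{decay}
\min_\pm|u(x)-a_\pm|+|\nabla u(x)|\lesssim e^{-c\dist(x,\Gamma)}.
\end{equation}
In particular $\Gamma\neq\emptyset$. We will use the quantities
\begin{gather*}
h(u):=\frac{(u-a_-)(a_+-u)}{\sqrt2},\qquad H(u):=\int_{a_-}^uh,\qquad \gamma:=-\frac{3a_0}{\sqrt2}=\frac{3\mu}{\sqrt2}+O(\mu^3),\\
\en:=\frac12|\nabla u|^2+\frac12h(u)^2,\qquad \Theta(x,r):=r^{1-d}\int_{B_r(x)}\en .
\end{gather*}

\begin{lemma}\label{l:basic}
Let $u$ be a nonconstant solution of \eqref{EL} on $\T_L$ with $|\mu|$ small. Then
\begin{gather}
|\nabla u|^2\le\en,\qquad \int\en\sim|\Gamma|,\qquad \dv(\en I-\nabla u\otimes\nabla u)=\gamma\nabla H(u),\label{modica}\\
\mu\,|\{u>0\}|\lesssim|\Gamma|,\qquad-\mu\,|\{u<0\}|\lesssim|\Gamma|,\label{hk}\\
\Theta(x,r)\gtrsim e^{-|\gamma|r}\qquad\text{for }x\in\Gamma,\ 1\le r\le L/2 .\label{dens}
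\end{gather}
Moreover, for all $x$ and $0<r_1\le r_2\le L/2$,
\begin{equation}\label{mono}
\Theta(x,r_2)\ge\Theta(x,r_1)-C|\gamma|\int_{r_1}^\infty r^{-d}\int_{B_r(x)}H(u)\,dy\,dr .
\end{equation}
\end{lemma}

\begin{proof}
\step{Step 1: Gradient bound.} Equation \eqref{EL} reads $\Delta u=h(u)(h'(u)-\gamma)$, which gives the last identity in \eqref{modica}. Set $w:=\int_0^uds/h(s)$ and $P:=|\nabla w|^2$. Since $h''=-\sqrt2$, we have
\begin{gather}
\Delta w=h'(u)(1-P)-\gamma,\label{weq}\\
\tfrac12\Delta P=|D^2w|^2+\sqrt2\,h(u)P(P-1)-h'(u)\nabla w\cdot\nabla P .\notag
\end{gather}
At a maximum of $P$, the second identity forces $P\le1$. Thus $|\nabla u|\le h(u)$, that is, $|\nabla u|^2\le\en$.

Let $\zeta(t)=t-a_\pm$ for $\pm t\ge\theta$, extended affinely to $[-\theta,\theta]$. Testing \eqref{EL} with $\zeta(u)$ gives
\[
\int\zeta'(u)|\nabla u|^2+\zeta(u)(G'(u)-\mu)=0 .
\]
The integrand is bounded on $\Gamma$ and is at least $c\,\en$ off $\Gamma$. Since $\en\sim1$ on $\Gamma$, we obtain $\int\en\sim|\Gamma|$.

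\step{Step 2: Volume bound.} Multiply \eqref{weq} by $H(u)$ and integrate. Because $Hh'\le Ch^2$ on $[a_-,a_+]$,
\[
\gamma\int H(u)=\int H(u)h'(u)(1-P)+|\nabla u|^2\lesssim\int\en .
\]
This gives the first bound in \eqref{hk}. The second follows on replacing $u$ by $-u$.

\step{Step 3: Monotonicity.} Take $x=0$, multiply the last identity in \eqref{modica} by $y$, and integrate over $B_r$. Using $|\nabla u|^2\le\en$, we find
\[
\partial_r\Theta\ge\gamma r^{-d}\int_{B_r}y\cdot\nabla H(u)\,dy=\gamma\,r\,\partial_r\big(r^{-d}V(r)\big),\qquad V(r):=\int_{B_r}H(u).
\]
Since $|\nabla H(u)|\le\en$, the first form gives $\partial_r\Theta\ge-|\gamma|\Theta$. As $\Theta(x,1)\gtrsim1$ on $\Gamma$, this proves \eqref{dens}. For \eqref{mono}, integrate the second form by parts and use $r^{1-d}V(r)\le(d-1)\int_r^\infty s^{-d}V(s)\,ds$.
\end{proof}

\section{The branch of droplets}\label{S:branch}

\subsection{The radial profile}
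Let $q(s):=-\tanh(s/\sqrt2)$, so that $q''=G'(q)$ and $\int q'^2=c_0$. Fix $b\in C_c^\infty(\R)$ with $b(t)=(d-1)/(1+t)$ for $|t|\le1/2$. On $|s|\le R/2$, the equation
\begin{equation}\label{ode}
Q''+R^{-1}b(s/R)\,Q'=G'(Q)-\mu,\qquad Q(0)=0,
\end{equation}
is the radial form of \eqref{EL} in the variable $s=|x|-R$. Let $Y$ be the Banach algebra of continuous functions on $\R$ that approach limits at $\pm\infty$ at rate $O(e^{-|s|})$. Let $Y^2$ be the space of $\varphi\in Y\cap C^2$ with $|\varphi'|+|\varphi''|=O(e^{-|s|})$. We abbreviate $\partial_\tau:=R\partial_R$ and $c_1:=(d-1)c_0/2$.

\begin{lemma}\label{l:profile}
For large $R$, equation \eqref{ode} has a solution $(Q_R,\mu_R)$ that depends smoothly on $R$. It satisfies $Q_R(\mp\infty)=a_\pm(\mu_R)$ and, for each $j\ge0$,
\begin{gather}
\|\partial_\tau^j(Q_R-q)\|_{Y^2}+|\partial_\tau^j(R\mu_R-c_1)|=O(1/R),\label{symb}\\
R\mu_R=c_1+O(R^{-2}),\qquad\int Q_R'^2=c_0+O(R^{-2}).\label{second}
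\end{gather}
Suppose that $Q\in C_b^2(\R)$, that $Q(0)=0$, and that $\|Q-q\|_\infty+|\mu|$ is small. If $(Q,\mu)$ solves the differential equation in \eqref{ode} up to an error bounded by $\eta$, then
\begin{equation}\label{stab}
\|Q-Q_R\|_{C^2}+|\mu-\mu_R|\lesssim\eta .
\end{equation}
\end{lemma}

\begin{proof}
The linear map
\[
\mathcal A(\varphi,\mu):=\big(-\varphi''+G''(q)\varphi-\mu,\ \varphi(0)\big)
\]
is Fredholm of index zero from $Y^2\times\R$ to $Y\times\R$, and also from $C_b^2\times\R$ to $C_b\times\R$. Indeed, $-\partial_s^2+2$ is invertible in both settings, and $G''(q)-2=O(e^{-\sqrt2|s|})$ is a compact perturbation. If $\mathcal A(\varphi,\mu)=0$, multiplication by $q'$ gives $\mu=0$. Then $\varphi$ is a multiple of $q'$, and $\varphi(0)=0$ gives $\varphi=0$. So $\mathcal A$ is an isomorphism.

The operator $R^{-1}b(s/R)\partial_s$ and its $\partial_\tau$-derivatives have norm $O(1/R)$ in both settings. The implicit function theorem therefore yields $(Q_R,\mu_R)$ with $\partial_\tau^j(Q_R-q,\mu_R)=O(1/R)$. It also yields \eqref{stab}, since the difference solves a linear equation whose operator is close to $\mathcal A$.

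Multiplying \eqref{ode} by $Q_R'$ and integrating gives
\begin{equation}\label{solv}
\frac1R\int b(s/R)\,Q_R'^2\,ds=\int_0^{\mu_R}(a_+-a_-)\,d\mu=2\mu_R+O(\mu_R^3).
\end{equation}
Since $|\partial_\tau^j(b(s/R)-b(0))|\le C_j|s|/R$, this completes the proof of \eqref{symb}.

For $\varphi:=Q_R-q$ we have $\mathcal A(\varphi,\mu_R)=((d-1)q'/R,0)+O(R^{-2})$ in the supremum norm. As $q'$ is even and $\mathcal A$ respects parity, the odd part of $\varphi$ is $O(R^{-2})$. Hence
\[
\int Q_R'^2=c_0-2\int q''\varphi+O(R^{-2})=c_0+O(R^{-2}).
\]
Together with $\int sQ_R'^2=O(1/R)$ and \eqref{solv}, this gives \eqref{second}.
\end{proof}

Using a fixed cutoff function of $s/R$, we modify $Q_R$ on $|s|\ge R/4$ so that it equals $a_\pm(\mu_R)$ for $\mp s\ge R/2$. We call the result $\tilde Q_R$ and set
\[
U_R(x):=\tilde Q_R(|x|-R),\qquad a_R:=a_-(\mu_R).
\]
Then $-\Delta U_R+G'(U_R)-\mu_R$ is supported in $\overline{B_{3R/2}}$ and is $O(e^{-cR})$, together with its derivatives in $x$ and $R$. Let
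\[
M(R):=\int(U_R-a_R)=-|B_R|\int\tilde Q_R'(s)\Big(1+\frac sR\Big)^dds,\qquad N(R):=\int(U_R-a_R)^2 .
\]
There is an analogous formula for $N$. From \eqref{roots}, \eqref{symb}, and $\int sq'=0$ we obtain
\begin{equation}\label{mass}
\partial_\tau^j\Big(\frac{M}{|B_R|}-2\Big),\ \partial_\tau^j\Big(\frac{N}{|B_R|}-4\Big)=O(1/R),\qquad \frac{M}{|B_R|}=2+O(R^{-2}).
\end{equation}
Pohozaev's identity gives
\[
E(U_R)-L^dG(a_R)=\mu_RM+\frac1d\int|\nabla U_R|^2+O(e^{-cR}).
\]
By \eqref{second} and \eqref{mass}, it follows that
\begin{equation}\label{energy}
E(U_R)=L^dG(a_R)+c_0\sigma_dR^{d-1}\big(1+O(R^{-2})\big).
\end{equation}

\subsection{Exact solutions on the torus}
We call a function even if it is even in each coordinate.

\begin{lemma}\label{l:spec}
Let $R$ be large and $L>4R$. The eigenvalues of $-\Delta+G''(U_R)$ on $\T_L$ satisfy $\lambda_1\le-cR^{-2}$ and $\lambda_{d+2}\ge cR^{-2}$. On even functions, the operator has no spectrum in $(-cR^{-2},cR^{-2})$.
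\end{lemma}

\begin{proof}
On $B_{2R}$ with Neumann conditions, separation of variables leads to the operators
\[
\mathcal H_i:=-r^{1-d}\partial_r(r^{d-1}\partial_r)+i(i+d-2)r^{-2}+G''(U_R),\qquad i\ge0 .
\]
We claim that the second eigenvalue of $\mathcal H_0$, and hence of every $\mathcal H_i$, is at least $c$. Fix $s_0$ so large that $G''(U_R)\ge1$ for $|r-R|\ge s_0$. By Neumann bracketing and $R\to\infty$, it suffices to show that the second Neumann eigenvalue of $-\partial_s^2+G''(q)$ on $(-s_0,s_0)$ is positive. Its eigenfunction is odd. On $(0,s_0]$ the function $\zeta=-q$ is positive and satisfies $-\zeta''+G''(q)\zeta=2q^2\zeta>0$ and $\zeta'(s_0)>0$. This proves the claim.

Differentiating the radial equation gives $\mathcal H_1U_R'=O(e^{-cR})$. So $\mathcal H_1$ has an eigenvalue of size $O(e^{-cR})$, which must be its first. For $i\ge2$ we have $\mathcal H_i\ge\mathcal H_1+cR^{-2}$. Since $G''(U_R)\ge1$ outside $B_{2R}$, Neumann bracketing gives $\lambda_{d+2}\ge cR^{-2}$. Even functions have no component with $i=1$, so the second even eigenvalue is at least $cR^{-2}$ as well. Finally, $\mathcal H_0=\mathcal H_1-(d-1)r^{-2}$, so the radial test function $U_R'$ gives $\lambda_1\le-cR^{-2}$.
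\end{proof}

We need a second parameter $\beta$, which comes from scaling. Put $U_{R,\beta}(x):=\beta U_R(\beta x)$.

\begin{lemma}\label{l:exact}
There is $R_0$ such that, for $R_0\le R\le L/10$ and $1/2\le\beta\le2$, the equation
\begin{equation}\label{ELb}
-\Delta u+u^3-\beta^2u=\beta^3\mu_R\qquad\text{on }\T_L
\end{equation}
has an even solution $u_{R,\beta}$ with the following properties.
\begin{enumerate}
\item[(a)] It depends smoothly on $(R,\beta)$. The difference $u_{R,\beta}-U_{R,\beta}$ is $O(e^{-cR})$ in $C^2\cap H^1$. Together with its derivatives in $(R,\beta)$ up to order two, it is also $O(e^{-cR})$ in $L^1\cap L^\infty$.
\item[(b)] The linearization $\cL$ at $u_{R,\beta}$ has exactly one negative eigenvalue. Its kernel is spanned by the $\partial_iu_{R,\beta}$, and all nonzero eigenvalues have modulus at least $cR^{-2}$.
\item[(c)] Every solution of \eqref{ELb} within $L^2$-distance $R^{-3}$ of $u_{R,\beta}$ is a translate of it.
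\end{enumerate}
\end{lemma}

\begin{proof}
Write $U=U_{R,\beta}$ and $\cL_0=-\Delta+3U^2-\beta^2$. By lemma \ref{l:spec} and scaling, $\cL_0\varphi=f$ has a unique even solution for even $f$, with $\|\varphi\|_2\lesssim R^2\|f\|_2$. Outside $B_{3R}$ the potential is a constant of order one. Therefore
\[
\|\varphi\|_1\lesssim\|f\|_1+R^{d/2}\|\varphi\|_2,\qquad\|\varphi\|_\infty\lesssim\|f\|_\infty+\|\varphi\|_2 .
\]
So the norm of $\cL_0^{-1}$ on even functions in $L^1\cap L^\infty$ is bounded by a power of $R$, uniformly in $L$. With $\varrho=O(e^{-cR})$ denoting the residual of $U$ in \eqref{ELb}, the contraction principle solves
\[
\varphi=-\cL_0^{-1}(\varrho+3U\varphi^2+\varphi^3).
\]
Each differentiation of this identity in the parameters costs only a power of $R$. With elliptic estimates, this proves (a) for $u_{R,\beta}:=U+\varphi$.

The bounds on $\lambda_1$ and $\lambda_{d+2}$ persist under exponentially small perturbations. The $d$ functions $\partial_iu_{R,\beta}$ are independent and lie in the kernel. This proves (b).

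For (c), translate the solution $u$ so that $\varphi:=u-u_{R,\beta}$ has least $L^2$ norm. Then $\varphi\perp\ker\cL$. Both solutions are uniformly bounded, so elliptic estimates give $\|\varphi\|_\infty\lesssim\|\varphi\|_2\le R^{-3}$. From $\cL\varphi=O(\varphi^2)$ and (b) we get $R^{-2}\|\varphi\|_2\lesssim R^{-3}\|\varphi\|_2$. Hence $\varphi=0$.
\end{proof}

\subsection{The saddle-node bifurcation}\label{ss:fold}
Write $u_R:=u_{R,1}$ and $\Phi(R):=1+L^{-d}\int u_R$. Thus $u_R\in X_\phi$ if and only if $\Phi(R)=\phi$. By \eqref{roots}, \eqref{symb}, \eqref{mass}, and lemma \ref{l:exact}(a), for $j=0,1,2$,
\begin{equation}\label{Phi}
\partial_\tau^j\Phi=(-1)^j\frac{c_1}{2R}\big(1+O(1/R)\big)+2d^j\frac{|B_R|}{L^d}\big(1+O(1/R)\big).
\end{equation}
After enlarging $R_0$, the function $\Phi$ is therefore strictly convex in $\ln R$ on $[R_0,L/10]$, and its values at the endpoints are bounded below independently of $L$. We define
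\[
\phi_c:=\min\Phi .
\]
The minimum is attained at some $R\sim\ell$. For $\phi_0$ small and $\phi_c<\phi\le\phi_0$, the equation $\Phi(R)=\phi$ has exactly two roots $R_s<R_m$, with $\Phi'(R_s)<0<\Phi'(R_m)$. They merge at $\phi=\phi_c$. We define
\[
u_s:=u_{R_s},\qquad u_m:=u_{R_m}.
\]

For $R\sim\ell$ and bounded $k\ge1$, \eqref{roots}, \eqref{second}, and \eqref{mass} give
\begin{equation}\label{Phik}
1+a_R+\frac{kM(R)}{L^d}=\Big(\frac{c_1}{2R}+\frac{2k|B_R|}{L^d}\Big)+\frac{3c_1^2}{8R^2}+O(\ell^{-3}).
\end{equation}
The term in parentheses has minimum $k^{1/(d+1)}\xit/\ell$ over $R>0$. For $k=1$ this minimum is attained, nondegenerately, where $c_1/R=2d\xit/((d+1)\ell)$. This proves the expansion of $\phi_c$ in \eqref{thresh}.

\begin{proof}[Proof of theorem \ref{t:nucleus}(i)]
Let $\dot u=\partial_Ru_R$. Then $\cL\dot u=\partial_R\mu_R$ is a negative constant, and $\int\dot u=L^d\Phi'(R)$. If $\Phi'(R)\ne0$, then $H^1$ is the direct sum of $\R\dot u$ and the functions of mean zero, and this sum is orthogonal for the quadratic form of $\cL$. The value $\langle\cL\dot u,\dot u\rangle=L^d\Phi'(R)\,\partial_R\mu_R$ is positive at $R_s$ and negative at $R_m$. Now apply lemma \ref{l:exact}(b).
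\end{proof}

\begin{proof}[Proof of theorem \ref{t:sharp}]
Put $\nu:=\phi^d|B_R|$. For $\nu\sim1$, \eqref{Phi} gives
\[
4\big(\Phi(R)/\phi-1\big)=f_\xi'(\nu)+O(\phi).
\]
The critical points of $f_\xi$ are nondegenerate, so $\nu=\nu_j+O(\phi)$ at $R=R_j$. Set $t:=2\nu\xi^{-(d+1)}$. The mean condition and \eqref{mass} give $1+a_R=\phi(1-t+O(t\phi^2))$. We insert this and $G(-1+y)=y^2-y^3+y^4/4$ into \eqref{energy}. Since $\phi^{d+1}L^d=\xi^{d+1}$, we obtain
\[
\cE(u_j)=f_\xi(\nu)+\phi\,\xi^{d+1}\big(1-(1-t)^3\big)+O(\phi^2).
\]
As $f_\xi'(\nu_j)=0$, this is \eqref{expand}. For $j=s$ all of these estimates are uniform in $\xi\ge\xi_0$, because $\nu_s\sim1$ and $-f_\xi''(\nu_s)\sim1$ there.

The radius $R_j$ differs from the radius of $\{\Psi_j=1\}$ by $O(1)$. The estimates on $\nu(u_j)$ and $\|u_j-\Psi_j\|_2$ therefore follow from \eqref{symb} and lemma \ref{l:exact}(a); the bulk contributes $O(\phi^2L^d)=O(\phi^{1-d})$ to the squared norm. Finally, $\partial_rU_R\le-c\phi^{1/3}$ where $|U_R|\le1-\phi^{1/3}/2$. Since $\|u_j-U_R\|_{C^2}\lesssim e^{-cR}$, the statement on the level sets follows from the implicit function theorem.
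\end{proof}

\section{Rigidity via moving planes}\label{S:rigid}

\begin{proposition}\label{p:rigid}
Consider a sequence of nonconstant solutions of \eqref{EL} on $\T_L$ with nonpositive mean and $\mu\to0$. Suppose that $\Gamma$ is covered by a bounded number of balls of radius $\rho$, where $\rho\to\infty$ and $\rho/L\to0$. Then, along a subsequence, $u$ is a $k$-droplet of radius $R$, where $k\ge1$ is fixed, $R\to\infty$, $R=O(\rho)$, and $\mu=\mu_R$. If $k=1$, then $u$ is a translate of $u_R$.
\end{proposition}

The main ingredient is the following lemma.

\begin{lemma}\label{l:planes}
There is $K=K(d)$ such that the following holds for large $\rho$ and small $|\mu|$. Let $a_-<u<a_+$ solve \eqref{EL} in $\R^d$. Suppose that $u<-\theta$ on $B_{3K\rho}\setminus B_\rho$ and that $\Gamma\cap B_\rho\ne\emptyset$. Then there is $z\in B_\rho$ such that
\begin{equation}\label{almost}
u(y)\le u(x)+e^{-\rho}\qquad\text{whenever }|x-z|\le|y-z|\le4\rho .
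\end{equation}
\end{lemma}

\begin{proof}
Let $K\ge30$. By \eqref{decay},
\[
0<u-a_-\le\eta:=Ce^{-cK\rho}\qquad\text{for }\big||x|-K\rho\big|\le10\rho .
\]
Fix a unit vector $n$. For $t\in[-2\rho,5\rho]$, let $x^t$ be the reflection of $x$ in $\{x\cdot n=t\}$, and set
\[
\Sigma_t:=B_{K\rho}\cap\{x\cdot n>t\},\qquad w_t(x):=u(x^t)-u(x).
\]
Then $|w_t|\le\eta$ on $\partial\Sigma_t$, and $\Delta w_t=p\,w_t$ with $-1\le p\le3$. Moreover, $p\ge1$ wherever both $u(x)$ and $u(x^t)$ are below $-\theta$.

\step{Step 1: A maximum principle.} Let $O\subset\Sigma_t$ be open, with $p\ge0$ on $O\cap\{x\cdot n>t+1\}$. The $C^{1,1}$ function $\zeta:=\cos((t+1-x\cdot n)_+)$ satisfies $\Delta\zeta\le p\zeta$ and $\cos1\le\zeta\le1$ in $O$. Hence
\begin{equation}\label{mp}
\sup_O|w_t|\le\frac1{\cos1}\sup_{\partial O}|w_t|,\qquad\text{where }\frac1{\cos 1}<2 .
\end{equation}
Applying this to $O=\Sigma_t\cap\{w_t<0\}$, we find that
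\begin{equation}\label{alt}
w_t\ge0\ \text{ on }\overline{B_\rho}\cap\{x\cdot n\ge t+1\}\qquad\Rightarrow\qquad\min_{\overline{\Sigma_t}}w_t>-2\eta .
\end{equation}
Indeed, at a point of $O$ with $x\cdot n>t+1$ we then have $x\notin B_\rho$, so that $u(x^t)<u(x)<-\theta$.

\step{Step 2: The critical plane.} The hypothesis of \eqref{alt} is vacuous for $t\ge\rho$. For $t=-2\rho$ the conclusion fails, because a point of $\Gamma\cap B_\rho$ is reflected to a point where $u-a_-\lesssim e^{-c\rho}$. So there is a largest $t_*\in[-2\rho,\rho]$ with $\min w_{t_*}=-2\eta$, and $w_t\ge-2\eta$ in $\Sigma_t$ for all $t\in[t_*,5\rho]$. By \eqref{alt}, $w_{t_*}$ is negative somewhere in the convex set
\[
S:=\overline{B_{6\rho}}\cap\{x\cdot n\ge t_*+1\}.
\]
The function $v:=w_{t_*}+2\eta$ is nonnegative in $\Sigma_{t_*}$ and solves $\Delta v=pv-2p\eta$. Harnack's inequality along chains of $O(\rho)$ balls of radius $1/4$ centered in $S$ gives $v\le e^{C\rho}\eta$ on $S$, with $C$ independent of $K$.

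If $x\in\Sigma_{t_*}\setminus S$ and $x\cdot n>t_*+1$, then $x$ and $x^{t_*}$ both lie in $B_{3K\rho}\setminus B_\rho$. So \eqref{mp} applies to $O=\Sigma_{t_*}\setminus S$. As $w_{t_*}$ is odd under the reflection, we conclude that
\begin{equation}\label{sym}
|w_{t_*}|\le e^{C\rho}\eta\qquad\text{in }B_{10\rho}.
\end{equation}

\step{Step 3: The center.} Let $z$ be the barycenter of $g:=(u+\theta)_+\mathbf 1_{B_\rho}$. It does not depend on $n$. We have $\int g\gtrsim1$, since $\max_{B_\rho}u\ge a_0$ and $|\nabla u|\lesssim1$. The identity
\[
2(t_*-z\cdot n)\int g=\int(x\cdot n-t_*)\big(g(x^{t_*})-g(x)\big)\,dx
\]
and \eqref{sym} give $|t_*-z\cdot n|\le e^{C\rho}\eta$.

Given $x\ne y$ as in \eqref{almost}, take $n=(y-x)/|y-x|$ and $t=n\cdot(x+y)/2$. Then $y\in\Sigma_t$, $y^t=x$, and $z\cdot n\le t\le5\rho$. If $t\ge t_*$, then $u(x)-u(y)\ge-2\eta$. Otherwise $|t-t_*|\le e^{C\rho}\eta$, and \eqref{sym} with the gradient bound gives $u(x)-u(y)\ge-e^{C\rho}\eta$, for a larger $C$. It remains to choose $K$ so large that $e^{C\rho}\eta\le e^{-\rho}$.
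\end{proof}

\begin{proof}[Proof of proposition \ref{p:rigid}]
\step{Step 1: Isolated clusters.} We may assume that the distances between the centers of the balls, divided by $\rho$, converge in $[0,\infty]$. We merge the balls that stay at distance $O(\rho)$ and multiply $\rho$ by a constant. Then $\Gamma$ is covered by $k\ge1$ balls of radius $\rho$, each of which meets $\Gamma$, at mutual distance $\gg\rho$. The complement of these balls is connected and fills most of the torus. Since the mean is nonpositive, $u<-\theta$ there. So lemma \ref{l:planes} applies to each ball.

\step{Step 2: The shape of a cluster.} Fix one ball and let $\tilde u(r)$ be the spherical mean of $u$ about $z$. For $r\le4\rho$, \eqref{almost} shows that $|u-\tilde u|\le e^{-\rho}$, that $\tilde u$ is nonincreasing up to $e^{-\rho}$, and that
\begin{equation}\label{radial}
\tilde u''+\frac{d-1}r\tilde u'=G'(\tilde u)-\mu+O(e^{-\rho}).
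\end{equation}
Since $\tilde u(0)\ge a_0-e^{-\rho}$, there is $r_0\le2\rho$ with $\tilde u(r_0)=-1/2$.

If $r_0$ stayed bounded, then $u(z+\cdot)$ would converge to a radial nonincreasing solution $v$ of $\Delta v=G'(v)$ that takes the value $-1/2$ and therefore tends to $-1$. The quantity $v'^2/2-G(v)$ is nonpositive at $r=0$, has derivative $-(d-1)v'^2/r$, and tends to zero. So $v'\equiv0$, which is impossible.

Hence $r_0\to\infty$, and $\tilde u(r_0+\cdot)$ converges locally to a bounded nonincreasing solution of $v''=G'(v)$ with $v(0)=-1/2$. This is a translate of $q$. Thus $\tilde u$ has a zero $R'\le2\rho$ with $R'\to\infty$. By \eqref{almost} and $a_-<u<a_+$,
\[
\sup_{B_{4\rho}(z)}\big|u(x)-q(|x-z|-R')\big|\to0 .
\]
In particular, the part of $\Gamma$ in this cluster lies within bounded distance of $\partial B_{R'}(z)$.

\step{Step 3: Exponential accuracy.} Cut off $\tilde u(R'+s)$ to $a_\pm(\mu)$ as in the definition of $\tilde Q_{R'}$. By \eqref{decay} and \eqref{radial}, the result solves \eqref{ode} up to $O(e^{-cR'})$. Then \eqref{stab} gives
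\[
|\mu-\mu_{R'}|+\sup_{B_{4\rho}(z)}|u-U_{R'}(\cdot-z)|\lesssim e^{-cR'}.
\]
Since $-\partial_R\mu_R\sim R^{-2}$, there is a unique $R$ with $\mu_R=\mu$, and $|R-R'|\lesssim e^{-cR}$. This $R$ is the same for all clusters. Outside the balls $B_{2R}(z)$, \eqref{decay} bounds $u-a_R$ by $Ce^{-cR}$ in $L^1\cap L^\infty$. So $u$ is a $k$-droplet. If $k=1$, lemma \ref{l:exact}(c) applies.
\end{proof}

\section{The critical nucleus via minimization on \texorpdfstring{$L^2$}{L2} spheres}\label{S:nucleus}

\subsection{A curve of constrained minimizers}
Let $\phi\le\phi_0$ and $R_1\le R\le\eps_1L$, where $R_1$ is large and $\eps_1,\phi_0$ are small. Then $\delta_R:=1/R+(R/L)^d$ is small. By lemma \ref{l:exact}(a), the mean $\fm(R,\beta)$ of $u_{R,\beta}$ and the variance $\int(u_{R,\beta}-\fm)^2$ equal
\[
\beta a_R+\beta^{1-d}\frac{M(R)}{L^d}\qquad\text{and}\qquad\beta^{2-d}N(R)-\beta^{2-2d}\frac{M(R)^2}{L^d},
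\]
respectively, up to errors that are $O(e^{-cR})$ together with their derivatives. In particular,
\[
\fm=-\beta+O(\delta_R),\qquad\partial_\beta\fm=-1+O(\delta_R),\qquad\partial_\tau\fm=O(\delta_R).
\]
So there is exactly one $\beta(R)\in[1/2,2]$ with $\fm(R,\beta(R))=m$. It satisfies $\beta=1-\phi+O(\delta_R)$, $\partial_\tau\beta=O(\delta_R)$, and
\begin{equation}\label{beta}
\beta(R)-1=\big(1+O(\delta_R)\big)\big(\Phi(R)-\phi\big).
\end{equation}
Define $z_R:=u_{R,\beta(R)}\in X_\phi$. By \eqref{mass},
\begin{equation}\label{Dz}
D(z_R)=4|B_R|\big(1+O(\phi+\delta_R)\big),\qquad\frac d{dR}D(z_R)\sim R^{d-1}.
\end{equation}
Since $\partial_Rz_R$ has mean zero, \eqref{ELb} gives
\begin{equation}\label{dE}
\frac d{dR}E(z_R)=\frac{\beta(R)^2-1}2\,\frac d{dR}D(z_R).
\end{equation}

\begin{proposition}\label{p:valley}
The constants $R_1,\eps_1,\phi_0$ can be chosen so that, for $0<\phi\le\phi_0$ and $R_1\le R\le\eps_1L$, the minimizers of $E$ on $\{u\in X_\phi:D(u)=D(z_R)\}$ are exactly the translates of $z_R$.
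\end{proposition}

\begin{proof}
Minimizers exist by the direct method. It suffices to consider a sequence of minimizers $u$ with $R\to\infty$, $R/L\to0$, and $\phi\to0$, and to show that a subsequence consists of translates of $z_R$. Write $D=D(z_R)$.

\step{Step 1: Energy bound.} On the constraint set, $u^2$ has the fixed mean $\beta_*^2:=m^2+D/L^d$, which tends to one. So $E$ differs there by a constant from
\[
F(u):=\int\frac12|\nabla u|^2+\frac14(u^2-\beta_*^2)^2 .
\]
As $\beta_*^2$ is the mean of $z_R^2$, replacing it by $\beta(R)^2a_R^2$ can only increase $F(z_R)$. Using lemmas \ref{l:profile} and \ref{l:exact}, we obtain
\begin{equation}\label{Fup}
F(u)\le F(z_R)\le(1+o(1))\,c_0\sigma_dR^{d-1}=o(D).
\end{equation}
It follows that $\|u-\beta_*\operatorname{sgn}u\|_2^2=o(D)$, where $\operatorname{sgn}0:=-1$. The function $\operatorname{sgn}u$ has mean $-1+o(1)$ and variance $4V(1-V/L^d)$, where $V:=|\{u>0\}|$. By \eqref{Dz},
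\begin{equation}\label{Vol}
V=(1+o(1))|B_R| .
\end{equation}

\step{Step 2: Multipliers.} There are constants $\lambda,\mu'$ with
\[
-\Delta u+u(u^2-\beta_*^2)=\lambda u+\mu'.
\]
Test with $u-m$ and use $|u(u-m)|\lesssim|u-m|+|u^2-\beta_*^2|$. This gives $|\lambda|D\lesssim F(u)+\sqrt{F(u)D}$, so $\lambda\to0$. Averaging the equation gives $|\mu'|\lesssim|\lambda|+(F(u)/L^d)^{1/2}\to0$. Put $\beta^2:=\beta_*^2+\lambda$. Then $\hat u(x):=u(x/\beta)/\beta$ solves \eqref{EL} on $\T_{\beta L}$, with $\mu=\mu'/\beta^3\to0$.

\step{Step 3: Conclusion.} By \eqref{Fup}, the interface $\Gamma$ of $\hat u$ has measure $O(R^{d-1})$. Then \eqref{hk} and \eqref{Vol} give $|\mu|\lesssim1/R$. By \eqref{dens} and \eqref{modica}, an $R$-separated subset of $\Gamma$ has boundedly many points. So proposition \ref{p:rigid} applies, and $\hat u$ is a $k$-droplet of some radius $R'$. From \eqref{Vol} we get $kR'^d=(1+o(1))R^d$. The inequality $\frac12|\nabla u|^2+\frac14(u^2-\beta_*^2)^2\ge|\nabla u|\,|u^2-\beta_*^2|/\sqrt2$, integrated along rays from each center, gives
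\[
F(u)\ge(1-o(1))\,k\,c_0\sigma_dR'^{d-1}=(1-o(1))\,k^{1/d}c_0\sigma_dR^{d-1}.
\]
By \eqref{Fup}, $k=1$ and $R'/R\to1$. By proposition \ref{p:rigid} and lemma \ref{l:exact}(c), $u$ is a translate of $u_{R',\beta}$. The mean constraint forces $\beta=\beta(R')$, and \eqref{Dz} forces $R'=R$.
\end{proof}

\subsection{Barrier and minimizers}
\begin{proof}[Proof of theorem \ref{t:nucleus}]
Part (i) and the expansion of $\phi_c$ were proved in subsection \ref{ss:fold}. We fix $R_1$ and $\eps_1$, and decrease $\phi_0$ and increase $L_0$ as needed. In particular, $R_1<R_s\le R_m<\eps_1L$ for $\phi_c\le\phi\le\phi_0$.

\step{Step 1: Small values of $D$.} With $y:=u-m$, we have
\begin{equation}\label{gap}
E(u)-E(\bar u)=\int\frac12|\nabla y|^2+\frac14y^2(y+2m)^2\,dx-\frac{1-m^2}2D(u).
\end{equation}
Suppose that $0<D(u)\le D(z_{R_1})$. Tile $\T_L$ by cubes whose size depends only on $R_1$ and is so large that $|y|\le1/2$ on at least half of each cube. On that half, $|y+2m|\ge1$. By Poincar\'e's inequality, the integral in \eqref{gap} is at least $c(R_1)D(u)$. Hence $E(u)>E(\bar u)$ if $\phi_0<c(R_1)$.

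\step{Step 2: Large values of $D$.} If $D(u)\ge D(z_{\eps_1L})$, then the mean of $u^2$ exceeds $1+c(\eps_1)$, and Jensen's inequality gives $E(u)\ge c(\eps_1)L^d$. By \eqref{energy}, the energies of $\bar u$, $u_s$, and $u_m$ are at most $\phi^2L^d+CL^{d-1}$. So $E(u)$ exceeds all three.

\step{Step 3: The remaining values.} By \eqref{beta}--\eqref{dE}, the function $R\mapsto E(z_R)$ is strictly increasing if $\phi\le\phi_c$. If $\phi>\phi_c$, it is strictly increasing up to $R_s$, strictly decreasing on $[R_s,R_m]$, and strictly increasing afterwards. Also $z_{R_s}=u_s$ and $z_{R_m}=u_m$. Proposition \ref{p:valley} and step 2 now give (ii).

Every path from $\bar u$ to $u_m$ meets $\{D=D(u_s)\}$. So by (ii) its maximal energy is at least $E(u_s)$, and equality requires that it contain a translate of $u_s$. To construct an optimal path, follow the segment from $\bar u$ to $z_{R_1}$ and then the curve $z_R$ up to $R_m$. On the segment, \eqref{gap} gives $E\le E(\bar u)+C(R_1)$. On the other hand, \eqref{Phi} and \eqref{beta}--\eqref{dE} give $\frac d{dR}E(z_R)\gtrsim R^{d-2}$ for $R\le c/\phi$. With step 1, this yields $E(u_s)-E(\bar u)\gtrsim\phi^{1-d}$, which exceeds $C(R_1)$. This proves (iii).

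\step{Step 4: Global minimizers.} By steps 1--3 and proposition \ref{p:valley}, the only candidates are $\bar u$ and, if $\phi>\phi_c$, the translates of $u_m$. The difference $E(u_m)-E(\bar u)$ is positive at $\phi_c$. Its derivative in $\phi$ is $L^d(\mu_{R_m}-G'(m))$, which is negative because $a_{R_m}<m$. So it vanishes at most once. We have $c_m=0$ and $\partial_\xi c_m<0$ at $\xi=\xi_d$, and the coefficient of $\phi$ in \eqref{expand} is positive. Hence there is a zero $\phi_*$, and it satisfies \eqref{thresh}.
\end{proof}

\section{Classification below the slab energy}\label{S:class}

\subsection{Stationary interfaces in the torus}
We use two results from the literature. The first is the case of \cite[theorem 1]{HT} in which the limit has no phase boundary.

\begin{theorem}[Hutchinson and Tonegawa]\label{t:HT}
Let $\eps\to0$, and let $v_\eps$ be uniformly bounded solutions of $-\eps\Delta v_\eps+G'(v_\eps)/\eps=\lambda_\eps$ in a ball $B$, where the $\lambda_\eps$ are bounded constants. Suppose that $v_\eps\to-1$ in $L^1(B)$ and that the measures $(\frac\eps2|\nabla v_\eps|^2+G(v_\eps)/\eps)\,dx$ have bounded mass. Then a subsequence of these measures converges to $c_0\|V\|$, where $V$ is a stationary integral $(d-1)$-varifold in $B$ whose multiplicity is even almost everywhere.
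\end{theorem}

The second is Hadwiger's isoperimetric inequality \cite{Ha}; see also \cite{BM}. It states that
\begin{equation}\label{had}
\operatorname{Per}(S)\ge8|S|(1-|S|)\qquad\text{for }S\subset\T_1 .
\end{equation}
Let $\alpha$ denote the volume of the unit ball in $\R^{d-1}$.

\begin{lemma}\label{l:area}
Let $\cM\ne0$ be a finite measure on $\T_1$. Let $A$ be a Borel field of symmetric matrices with $A\ge0$, $\tr A\le1$, and $\dv((I-A)\cM)=0$. If $\cM(B_r(x))\ge\alpha r^{d-1}$ for all $x\in\spt\cM$ and $r<1/2$, then $\cM(\T_1)\ge1$.
\end{lemma}

\begin{proof}
\step{Step 1: A Harnack inequality.} Lift $\cM$ to $\R^d$ and set
\[
F(t,y):=\int\cK\,d\cM(x),\qquad\cK:=(4\pi t)^{-(d-1)/2}e^{-|z|^2/4t},\qquad z:=x-y .
\]
Testing the divergence condition with $\cK z$ and with $\cK$ times constant vectors gives
\[
\partial_tF=\int\cK\Big(\frac{Az\cdot z}{4t^2}+\frac{1-\tr A}{2t}\Big)d\cM,\qquad\nabla F=\int\cK\,\frac{Az}{2t}\,d\cM .
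\]
Since $|Az|^2\le Az\cdot z$, the Cauchy-Schwarz inequality yields $\partial_t\ln F\ge|\nabla\ln F|^2$. Integrating along segments in space-time, we get
\[
F(t,y)\ge F(s,x)\,e^{-|x-y|^2/4(t-s)}\qquad\text{for }s<t .
\]
The density assumption gives $\liminf_{s\to0}F(s,x)\ge1$ for $x\in\spt\cM$. With $\varrho:=\dist(\cdot,\spt\cM)$, it follows that
\begin{equation}\label{heat}
e^{-\varrho^2/4t}\le F(t,\cdot)\le C(\cM)\,t^{-(d-1)/2}e^{-\varrho^2/4t}\qquad\text{for }t\le1 .
\end{equation}
The upper bound is immediate from the definition of $F$.

\step{Step 2: Parallel sets.} Because $\partial_tF=\Delta F+F/2t$, step 1 gives $\Delta\ln F\ge-1/2t$. By \eqref{heat}, $-4t\ln F\to\varrho^2$ uniformly as $t\to0$. Hence $\Delta\varrho^2\le2$ in the sense of distributions.

Let $a(s):=\mathcal H^{d-1}(\{\varrho=s\})$, measured in $\T_1$. We test the inequality with $\zeta(\varrho)/\varrho$, where $0\le\zeta\in C_c^\infty(0,\infty)$. Since $|\nabla\varrho|=1$ almost everywhere off the support, the coarea formula gives $\int\zeta'a\,ds\ge0$. So $a$ is nonincreasing, up to a null set.

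Integrating \eqref{heat} over $\T_1$ gives
\[
\sqrt{4\pi t}\;\cM(\T_1)\ge|\spt\cM|+\int_0^\infty e^{-s^2/4t}a(s)\,ds .
\]
Letting $t\to0$, we find that $|\spt\cM|=0$ and $2\cM(\T_1)\ge a(0+)$. The volume of $\{\varrho<s\}$ increases continuously from $0$ to $1$. Applying \eqref{had} at levels where this volume is close to $1/2$, we get $a(0+)\ge2$.
\end{proof}

\subsection{Proof of the classification}
\begin{proof}[Proof of theorem \ref{t:class}]
Consider a sequence of nonconstant critical points that satisfy \eqref{below}, with $L\to\infty$ and $\xi\le\bar\xi$. It suffices to prove the conclusion along a subsequence. Constants may depend on $\bar\xi$. Note that $L^d=\ell^{d+1}$.

\step{Step 1: Preliminary bounds.} The constant $\mu$ is the mean of $G'(u)$, and $|G'|\lesssim\sqrt G+G$. So $\mu\to0$. From $a_-<m$ we get $\mu<G'(m)\le2\phi$. From \eqref{hk} and $|\Gamma|\lesssim E(u)$ we get $-\mu\lesssim1/L$. Therefore
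\begin{equation}\label{apriori}
|\mu|+|\gamma|\lesssim\frac1\ell,\qquad\int H(u)\lesssim\int(u-a_-)=L^d(m-a_-)\lesssim\ell^d .
\end{equation}
Since $h(u)=\sqrt{2G(u)}+O(1/\ell)$, we have for every measurable set $S$
\begin{equation}\label{compare}
\Big|\Big(\int_S\en\Big)^{1/2}-\Big(\int_S\frac12|\nabla u|^2+G(u)\Big)^{1/2}\Big|\lesssim\frac{|S|^{1/2}}\ell .
\end{equation}
In particular $\int\en\le(2c_0-\delta+o(1))L^{d-1}$. Then \eqref{mono} and \eqref{apriori} give
\begin{equation}\label{upper}
\Theta(x,r)\lesssim1\qquad\text{for all $x$ and }\ell\le r\le L/2 .
\end{equation}

In steps 2 and 3 we show that $\Gamma$ is covered by a bounded number of balls of radius $\ell$.

\step{Step 2: Thin films have double density.} Let $\mathcal P\subset\Gamma$ be $\ell$-separated sets with $\#\mathcal P\to\infty$. We claim that, along a subsequence, there are points $x\in\mathcal P$ with
\begin{equation}\label{double}
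\inf_{\ell\le r\le L/2}\Theta(x,r)\ge2c_0\alpha-o(1).
\end{equation}
Choose $K\to\infty$ with $K^d=o(\#\mathcal P)$. The balls $B_{K\ell}(x)$, $x\in\mathcal P$, have overlap $O(K^d)$. By \eqref{apriori}, one of them satisfies
\begin{equation}\label{thin}
\int_{B_{K\ell}(x)}H(u)=o(\ell^d).
\end{equation}
Since $H(u)\gtrsim(u-a_-)^2$, the functions $u(x+\ell\,\cdot)$ tend to $-1$ in $L^1(B_2)$. By \eqref{apriori}--\eqref{upper}, theorem \ref{t:HT} applies to them with $\eps=1/\ell$. By \eqref{dens} and \eqref{compare}, the origin lies in the support of the limit $V$. The density of a stationary varifold is upper semicontinuous, so it is at least $2$ at the origin. The monotonicity formula for $V$ gives $\|V\|(B_1)\ge2\alpha$. Thus $\Theta(x,\ell)\ge2c_0\alpha-o(1)$.

By \eqref{apriori} and \eqref{thin}, the error term in \eqref{mono} for $r_1=\ell$ is $o(1)+O(K^{1-d})$. This proves \eqref{double}.

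\step{Step 3: Thin films cost as much as a slab.} Suppose that $\Gamma$ contains $\ell$-separated sets of unbounded cardinality. Push forward the measures $L^{1-d}\en\,dx$ and $L^{1-d}\nabla u\otimes\nabla u\,dx$ to $\T_1$. They converge to $\cM$ and $A\cM$, where $A\ge0$ and, by \eqref{modica}, $\tr A\le1$. We have $\cM(\T_1)\le2c_0-\delta$, and $\cM\ne0$ by step 2. By \eqref{apriori}, $L^{1-d}|\gamma|\int H(u)\to0$. So \eqref{modica} gives $\dv((I-A)\cM)=0$.

Let $y\in\spt\cM$ and let $t>0$ be small. We claim that $\Gamma\cap B_{2tL}(Ly)$ contains $\ell$-separated sets of unbounded cardinality. If not, it is covered by boundedly many balls of radius $\ell$. By \eqref{upper}, the doubled balls carry energy $O(\ell^{d-1})$. By \eqref{decay}, the rest of $B_{tL}(Ly)$ carries energy $O(L^de^{-c\ell})$. Then $\cM(B_t(y))=0$, a contradiction.

We apply step 2 to these sets and let $t\to0$. This gives $\cM(B_r(y))\ge2c_0\alpha r^{d-1}$ for $r<1/2$. Lemma \ref{l:area}, applied to $\cM/2c_0$, yields $\cM(\T_1)\ge2c_0$. This contradicts $\cM(\T_1)\le2c_0-\delta$.

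\step{Step 4: Counting droplets.} Proposition \ref{p:rigid} now applies with $\rho=\ell$. So $u$ is a $k$-droplet of radius $R$, and
\[
\phi=1+a_R+kM(R)L^{-d}+O(e^{-cR}L^{-d}).
\]
As $\phi\lesssim1/\ell$, this forces $R\sim\ell$. The term $3c_1^2/8R^2$ in \eqref{Phik} is positive and dominates the errors. Hence $\phi>k^{1/(d+1)}\xit/\ell$, which is \eqref{kbound}. If $k=1$, then $u$ is a translate of $u_R$ and $\Phi(R)=\phi$, so $\phi\ge\phi_c$ and $R\in\{R_s,R_m\}$. Conversely, $\bar u$, $u_s$, and $u_m$ satisfy \eqref{below}, by \eqref{energy}.
\end{proof}

\subsection{Optimality}
\begin{proof}[Proof of proposition \ref{p:opt}]
Lemmas \ref{l:spec} and \ref{l:exact} use only that the torus is rectangular with sides large compared with $R$. Apply them with $\beta=1$ on the torus with sides $L/k,L,\dots,L$, and extend the solution periodically to $\T_L$. Its mean plus one is given by \eqref{Phik}, up to an exponentially small error. If $\xi>k^{1/(d+1)}\xit$, this equals $\phi$ for some $R\sim\ell$. The energy bound follows from \eqref{energy}.

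For the slab, let $R\in[\phi L/8,\phi L/2]$, so that $R\sim L^{1/(d+1)}$. Consider the operator $\mathcal A$ of lemma \ref{l:profile} on $[-R,L/2-R]$, with Neumann conditions. It has index zero, and its inverse is uniformly bounded in the supremum norm. Indeed, suppose that $\mathcal A(\varphi,\mu)\to0$ with $\|\varphi\|_\infty+|\mu|=1$. Injectivity of $\mathcal A$ on $\R$ shows that $\mu\to0$ and that $\varphi\to0$ locally. The maximum principle on $\{G''(q)\ge1\}$ then gives $\|\varphi\|_\infty\to0$, a contradiction.

We cut off $q$ near the endpoints and apply the contraction principle. This gives a Neumann solution of $v''=G'(v)-\mu$ with $v(0)=0$ and $\|v-q\|_{C^2}\lesssim e^{-cR}$, which depends continuously on $R$. Its mean is $-1+4R/L+O(e^{-cR})$, and this equals $m$ for some $R$ in the given range. Even reflection produces a critical point on $\T_L$ with energy $(2c_0+o(1))L^{d-1}$.
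\end{proof}

\section{Uniqueness of the volume-constrained minimizers}\label{S:volume}

Let $\kappa:=\phi^{1/3}$. Constants may now depend on $\xi,\omega_1,\omega_2$ and the bounds for $\chi$. We recall the following facts from \cite[proposition 2.4, lemma 2.9, theorem 1.19, and subsection 4.2]{GWW}. For $\omega\in[\omega_1,\omega_2]$, minimizers subject to $\nu(u)=\omega$ exist. Each is a smooth solution of
\begin{equation}\label{ELv}
-\Delta u+G'(u)=\mu+\lambda\chi'(u)
\end{equation}
for some constants $\mu,\lambda$. After a translation, it satisfies
\begin{equation}\label{known}
|u|\le2,\qquad E(u)\lesssim\phi^{1-d},\qquad\|u-\Psi\|_2^2=o(\phi^{-d}),
\end{equation}
where $\Psi=1$ on the ball $B_r$ of volume $\omega\phi^{-d}$ and $\Psi=-1$ elsewhere.

\begin{proof}[Proof of theorem \ref{t:volume}]
\step{Step 1: The multipliers are $O(\phi)$.} By \eqref{known}, the set $\{0\le u\le1-\kappa\}$ has measure $O(\kappa^{-2}\phi^{1-d})$. Therefore
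\[
\|\chi(u)-\mathbf 1_{B_r}\|_1=o(\phi^{-d}),\qquad\|\chi'(u)\|_1\lesssim\phi^{-d}\sim\phi L^d .
\]
Averaging \eqref{ELv} gives $|\mu|\lesssim\phi+\phi|\lambda|$. Next, multiply \eqref{ELv} by $Z\cdot\nabla u$, where $Z(x)=x$ on $B_r$, $Z=0$ outside $B_{2r}$, and $|DZ|\lesssim1$. This gives
\[
\Big|\int\big(\mu u+\lambda\chi(u)\big)\dv Z\Big|\lesssim E(u),
\]
and hence $|\lambda|\lesssim|\mu|+\phi$. So $|\lambda|+|\mu|\lesssim\phi$.

\step{Step 2: A two-parameter family.} Let $R\sim1/\phi$ and $|\lambda|\le\Lambda\phi$, where $\Lambda$ is a large constant. The term $\lambda\chi'$ is supported in $[1-2\kappa,1-\kappa]$. It is $O(\kappa^2)$, its first derivative is $O(\kappa)$, and its second derivative is bounded. So for $|\mu|\ll\kappa$, the function $g:=G'-\lambda\chi'-\mu$ has the same three zeros as $G'-\mu$. It still satisfies $-1\le g'\le3$ on $[a_-,a_+]$, and $g'(u)\ge1$ for $|u|\ge\theta$.

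We replace $G'$ by $G'-\lambda\chi'$ in \eqref{ode}. Since $\mathcal A$ is invertible on $C_b^2\times\R$, we obtain a solution $(Q,\mu)$ that depends smoothly on $(R,\lambda)$, for which \eqref{stab} holds and
\[
\|Q-q\|_{C^2}+|\mu|\lesssim\kappa^2,\qquad\|\partial_RQ\|_{C^2}+|\partial_R\mu|\lesssim R^{-2},\qquad\|\partial_\lambda Q\|_{C^2}+|\partial_\lambda\mu|\lesssim\kappa^{-1}.
\]
By the maximum principle, $Q-a_\pm$ and $Q'$ are $O(e^{-c|s|})$ for $\mp s\ge0$. The same holds for their parameter derivatives, up to a power of $R$. The identity \eqref{solv} becomes
\[
\frac1R\int b(s/R)Q'^2=\lambda+\int_0^\mu(a_+-a_-)\,d\mu' .
\]
Differentiating it gives $-\partial_R\mu\sim R^{-2}$ and $\partial_\lambda\mu=-\frac12+o(1)$.

The proof of lemma \ref{l:spec} used only that the potential is uniformly close to $G''(q)$ and that $U_R'$ is a null function of $\mathcal H_1$ up to $O(e^{-cR})$. The proof of lemma \ref{l:exact} tolerates the loss of any power of $R$. Both proofs therefore apply to \eqref{ELv}, with $\lambda$ in the role of $\beta$. We obtain solutions $v_{R,\lambda}$, with $v_{R,0}=u_R$, that are locally unique in the sense of lemma \ref{l:exact}(c). They differ from the cut-off radial profile by $O(e^{-cR})$ in $L^1\cap L^\infty$, together with their first parameter derivatives.

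\step{Step 3: Every minimizer is in this family.} Consider a sequence of minimizers with $\phi\to0$, and let $W(u):=G(u)-\mu u-\lambda\chi(u)$. By Modica's monotonicity formula for bounded entire solutions \cite{Mo1,Mo2}, the quantity
\[
s^{1-d}\int_{B_s(x)}\frac12|\nabla u|^2+W(u)-\min W
\]
is nondecreasing in $s$. As $W(u)-\min W=G(u)+O(\phi)$, every ball of radius $c/\phi$ centered on $\Gamma$ carries energy $\gtrsim\phi^{1-d}$. So $\Gamma$ is covered by boundedly many balls of radius $1/\phi$.

Estimate \eqref{decay}, lemma \ref{l:planes}, and steps 1 and 2 in the proof of proposition \ref{p:rigid} use only the properties of $g$ listed above and its convergence to $G'$. So $u$ consists of clusters, at mutual distance $\gg1/\phi$, each with a profile close to $q(|x-z|-R')$. Multiply the analogue of \eqref{radial} by $\tilde u'$ and integrate over $[R'/2,3R'/2]$. This gives $1/R'\lesssim|\mu|+|\lambda|+e^{-cR'}$, so every cluster has $R'\gtrsim1/\phi$. By \eqref{known}, there is only one cluster, and $R'/r\to1$. Step 3 of that proof now shows that $u$ is a translate of some $v_{R,\lambda}$ with $R/r\to1$.

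\step{Step 4: The constraints determine $(R,\lambda)$.} Let $\fm$ be the mean of $v_{R,\lambda}$ and let $\mathcal V:=\int\chi(v_{R,\lambda})$. By step 2,
\[
\partial_Rv_{R,\lambda}=-Q'(|x|-R)+O(R^{-2}),\qquad\partial_\lambda v_{R,\lambda}=O(\kappa^{-1}).
\]
Outside $B_{2R}$, the second derivative in this display equals $\partial_\lambda a_-(\mu)=-\frac14+o(1)$, up to an exponentially small error. The function $\chi'(v_{R,\lambda})$ is supported in $\{||x|-R|\lesssim\ln R\}$. Since $R^d/L^d\sim\phi$, it follows that
\begin{align*}
\partial_R\fm&=O(\phi^2),&\partial_\lambda\fm&=-\tfrac14+o(1),\\
\partial_R\mathcal V&=(1+o(1))\,\sigma_dR^{d-1},&\partial_\lambda\mathcal V&=O(\kappa^{-2}R^{d-1}\ln R).
\end{align*}
Also $\fm(R,0)=m+O(\phi)$. So for large $\Lambda$, the condition $\fm=m$ defines a unique smooth function $\lambda(R)$, with $\lambda'=O(\phi^2)$. Along this curve,
\[
\frac{d\mathcal V}{dR}=(1+o(1))\,\sigma_dR^{d-1}>0 .
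\]
Hence at most one member of the family satisfies both constraints, and it depends smoothly on $\omega$. By step 3, this member is the minimizer. Finally, $u_s=v_{R_s,0}$ and $u_m=v_{R_m,0}$ lie on the curve, and their volumes lie in $[\omega_1,\omega_2]$ by theorem \ref{t:sharp}.
\end{proof}

\end{document}
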